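\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bu}{{\bf u}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\tp}{\tilde\psi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Bohm diffusion in a two-dimensional stochastic magnetic field.}

\vspace{0.5cm}

\parbox[c]{13.5cm}{\small We study the A-Langevin equation in a Gaussian
magnetic field that does not vary along the mean field. With no closure and
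no guiding center approximation, we prove that the perpendicular diffusion
coefficient lies between two constant multiples of
$v_{th}^2(\nu+\e\Omega)/(\nu^2+\Omega^2)$. The bounds are uniform in the
Larmor frequency $\Omega$, the relative perturbation $\e\le1$ and the
collision frequency $\nu\gtrsim\e v_{th}/\lambda_\bot$. In a strong field
they give the Bohm law $D\asymp\e v_{th}^2/\Omega$, with no logarithmic
correction. The same construction proves the square-root law of Kadomtsev
and Pogutse.}

\vspace{0.5cm}

\end{center}

\vspace{0.5cm}

Collisions carry a particle across a uniform magnetic field at a rate
proportional to $B^{-2}$. Whether a static disorder of the field can raise
this rate to the Bohm order $B^{-1}$ is an old question of transport theory.
It is difficult because the field has to be averaged along a trajectory
that the field itself determines.

Lesnik, Gordienko, Neuer and Spatschek \cite{LGNS} treated the full equation
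of motion, the A-Langevin equation, in the Corrsin approximation. For a weak
perturbation with infinite parallel correlation length they predicted a Bohm
term $\e v_{th}^2/\Omega$. In this geometry, however, field lines project
onto closed contours of a flux function. A particle keeps returning to the
same places, so the independence assumed in the closure is doubtful. Later
theories include such trapping through decorrelation trajectories
\cite{Vlad,Neuer} or refine the closure \cite{Shalchi}. They provide no
error bounds.

A second line of work starts from anisotropic heat conduction. Kadomtsev and
Pogutse \cite{KP} found the effective conductivity
$\e\sqrt{\chi_\|\chi_\bot}$, again of Bohm order, and Isichenko
\cite{Isichenko} examined the problem by percolation scaling. The square
root comes from the duality of Keller and Dykhne \cite{Keller,Dykhne}, which
gives an exact value when the local conductivity has constant determinant.
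Diffusion on a random surface has this property \cite{Duncan}. The magnetic
problem does not: the transverse field vanishes at the saddle points, where
the contours reconnect. For kinetic equations, rigorous strong-field results
such as \cite{BE} give the classical order $B^{-2}$. We know of no earlier
proof of the Bohm order for a Gaussian field in either description.

Here we prove matching upper and lower bounds for the model of \cite{LGNS}
with $\lambda_\|=\infty$. Section 1 states the result. Section 2 constructs
a coordinate that varies slowly along field lines, and Section 3 converts it
into both bounds. The technical proofs are given in three appendices.

\section{Equation of motion and statement of the result}

The velocity of the particle obeys
\begin{equation}\label{eq:L}
d\bu=\Omega\,\bu\times({\bf e}_z+\e\,\nabla\times{\bf A})\,dt
-\nu\,\bu\,dt+\sqrt{2\nu}\,v_{th}\,d{\bf W},
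\end{equation}
where ${\bf W}$ is a standard Wiener process. The vector potential
${\bf A}=(A_1,A_2,\psi)$ depends only on the transverse position
$x\in\mathbb R^2$. Its components are independent centered Gaussian fields
with covariance $\frac18\lambda_\bot^2\exp(-|x|^2/\lambda_\bot^2)$, so that
$\la|\nabla\times{\bf A}|^2\ra=1$. This is the divergence-free correlator of
\cite{LGNS} at $\lambda_\|=\infty$, with no terms dropped.

The particle starts at the origin with a Maxwellian velocity. Brackets denote
the average over the field, the velocity and the noise. The mean square
displacement (MSD) is $\Gamma(t)=\la x_1(t)^2\ra$.

\begin{theorem}\label{main}
For each $\alpha>0$ there is a constant $C$ such that, for all $\Omega>0$,
$0<\e\le1$ and $\nu\ge\alpha\,\e v_{th}/\lambda_\bot$,
\begin{equation}\label{eq:main}
\frac{D_*}{C}\le\liminf_{t\to\infty}\frac{\Gamma(t)}{2t}
\le\limsup_{t\to\infty}\frac{\Gamma(t)}{2t}\le CD_*,
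\qquad D_*=v_{th}^2\,\frac{\nu+\e\Omega}{\nu^2+\Omega^2}.
\end{equation}
\end{theorem}

Since $\alpha$ is arbitrary, the diffusion coefficient has the exact order
$1/\Omega$ as $\Omega\to\infty$ for every fixed $\nu>0$ and $0<\e\le1$.

From now on $v_{th}=\lambda_\bot=1$, and $C$ denotes constants depending at
most on $\alpha$. Write $\bu=(v,w)$ with $v\in\mathbb R^2$, and put
$Jv=(v_2,-v_1)$ and $h=\partial_1A_2-\partial_2A_1$. The generator of
(\ref{eq:L}) is
\begin{equation}\label{eq:A}
\begin{split}
{\cal L}&=\cA+\nu(\Delta_\bu-\bu\cdot\nabla_\bu),\\
\cA&=v\cdot\nabla_x+\Omega\,[(1+\e h)Jv+\e w\nabla\psi]\cdot\nabla_v
-\e\Omega\,(v\cdot\nabla\psi)\,\partial_w .
\end{split}
\end{equation}
The Lorentz force does no work, so the process does not explode. It preserves
the product of Lebesgue measure and the Maxwellian. Hence the velocity and
the field seen from the particle form a stationary process.

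A function of $x$, $\bu$ and the field is called \emph{stationary} if
translating the field translates the function in $x$. For such a function
$\|f\|^2=\la f^2\ra$. A bar, as in $\bar f$, denotes the Maxwellian average
alone. The transport regime is decided by the parameter
\[
K=\e\Omega/\nu .
\]

\section{A coordinate adapted to the magnetic field}

Without collisions the momentum $w+\e\Omega\psi$ is conserved, which ties the
particle to a contour of $\psi$ \cite{JKG}. With collisions, it diffuses about
$K$ times farther along the contours than across them. This suggests
measuring distances on the graph of $K\psi$. We take a harmonic coordinate on
that surface and smooth it on a large scale. Let $K$ be large, and set
\[
\delta=10^{-6},\qquad \ell=K^{1/2-\delta},\qquad R=\ln K .
\]
The closed disc of radius $\rho$ about $y$ is $O_\rho(y)$, and
$O_\rho=O_\rho(0)$.

Each component of ${\bf A}$ is the convolution of a spatial white noise with
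a kernel $g\propto e^{-2|x|^2}$. Fix a smooth cutoff $0\le\vartheta\le1$ equal
to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Replacing $g$ by
$g_R=g\,\vartheta(2|x|/R)$ gives fields $\tp,\tilde h$ whose values depend
only on the white noise within distance $R$. Define
\[
\beta=K\,\vartheta(|\nabla\tp|/R)\,\nabla\tp,\qquad
a=\sqrt{1+|\beta|^2}\;(I+\beta\beta^T)^{-1}.
\]
The matrix field $a$ is smooth, isotropic and ergodic, with $\det a=1$ and
$K^{-2}\le a\le K^2$. By elliptic homogenization \cite{JKO} there is a smooth
function $U$, unique up to a constant, with stationary square integrable
gradient and
\begin{equation}\label{eq:U}
\nabla\cdot a\nabla U=0,\qquad \la\nabla U\ra=e_1,\qquad
\la\nabla U\cdot a\nabla U\ra=1 .
\end{equation}
The last equality is the duality of \cite{Keller,Dykhne,Duncan}. Indeed, its
left side is the scalar effective conductivity $\sigma$. The field
$Ja\nabla U$ is a gradient with mean $\sigma Je_1$. Since $aJa=J$, its current
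is $J\nabla U$, which is divergence-free with mean $Je_1$. Thus $\sigma^2=1$.

Now thicken the graph into the shell
\[
\Sigma=\{(y,q)\in\mathbb R^2\times\mathbb R:\ |q-K\psi(y)|\le\ell\},
\]
and let $\dist$ be the Euclidean length of the shortest path inside $\Sigma$.
For $P\in\Sigma$ put
\[
f_P(\rho)=\max\{U(y'):\ \dist(P,(y',q'))\le\rho\},\qquad
G(P)=\frac1\ell\int_0^\ell f_P(\rho)\,d\rho .
\]
Extend $G$ to be independent of $q$ above the shell and below it.

Let $d(y,y')$ be the distance in $\Sigma$ between $(y,K\psi(y))$ and
$(y',K\psi(y'))$. Write $S_\rho(y)=\{y':d(y,y')\le\rho\}\subset O_\rho(y)$.
Define $\Lambda(y)$ as $\ell^{-1}$ times the oscillation of $U$ on the
connected component of $y$ in $S_{4\ell}(y)$.

If $\dist(P,P')=s\le\ell/2$, then $f_{P'}(\rho)\le f_P(\rho+s)$, and the same
holds with $P,P'$ exchanged. Integration in $\rho$ bounds $|G(P)-G(P')|$ by
$s/\ell$ times the oscillation of $U$ on the projection of the ball of radius
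$2\ell$ about $P=(y,q)$. This projection is connected and lies in
$S_{4\ell}(y)$. So the pointwise Lipschitz constant of $G$ satisfies,
everywhere in $\mathbb R^3$,
\begin{equation}\label{eq:Lip}
{\rm Lip}\,G(y,q)\le\Lambda(y)
\left(1+K|\nabla\psi(y)|\,{\bf 1}_{\{|q-K\psi(y)|\ge\ell\}}\right).
\end{equation}
Moreover, $G(y,q)-U(y)$ is stationary and is bounded by
$\osc_{O_\ell(y)}U$.

Let $m_\rho(y)=1+\|(\psi,h)\|_{C^2(O_\rho(y))}$. The following estimate is the
main step of the proof. It is derived in Appendices~\ref{app:B}
and~\ref{app:C}.

\begin{proposition}\label{key}
There are absolute constants $K_0,C$ such that, for $K\ge K_0$,
\begin{equation}\label{eq:key}
\la m_1^{12}\Lambda^2\ra\le C/K,\qquad
\la m_\rho^{12}\Lambda^2\ra\le C\rho^C\quad(\rho\ge K).
\end{equation}
Also $\la(\osc_{O_\rho}U)^2\ra\le CK^2\rho^2$ for every $\rho>0$.
\end{proposition}

We enlarge $K_0$ so that $K_0\ge\max(1,2/\alpha)$.

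\section{Bounds on the MSD and the diffusion coefficient}

\subsection{Variational inequalities}

Consider the Laplace transform of the velocity correlation function,
\begin{equation}\label{eq:Dmu}
D(\mu)=\int_0^\infty e^{-\mu t}\la v_1(t)v_1(0)\ra\,dt
=\frac{\mu^2}{2}\int_0^\infty e^{-\mu t}\,\Gamma(t)\,dt .
\end{equation}
For a locally Lipschitz function $\Phi(x,\bu)$ with stationary gradient, set
\[
N(\Phi)=\nu^{1/2}\|\nabla_\bu\Phi\|+\nu^{-1/2}\|\cA\Phi\| .
\]
We call $\Phi$ a \emph{trial coordinate} if its gradient is square integrable,
$\la\nabla_x\Phi\ra=e_1$, $N(\Phi)<\infty$, and
\[
\Phi(x,\bu)=F(x+cJv/\Omega,\ w)
\]
for a nonrandom constant $c$. Gaussian integration by parts in $v$ then gives
$\overline{v\Phi}=(c/\Omega)(-\partial_2\bar\Phi,\partial_1\bar\Phi)$.
Consequently
\begin{equation}\label{eq:current}
\overline{\cA\Phi}=\nabla\cdot\overline{v\Phi}=0,\qquad
\la\,\overline{v\Phi}\,\ra=(0,\,c/\Omega).
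\end{equation}

\begin{lemma}\label{var}
{\rm(a)} Every trial coordinate gives
$\limsup_{\mu\to0}D(\mu)\le N(\Phi)^2$.

{\rm(b)} If $\Psi$ is stationary, locally Lipschitz and square integrable, with
$\overline{\cA\Psi}=0$ and $0<N(\Psi)<\infty$, then
$\liminf_{\mu\to0}D(\mu)\ge\la v_2\Psi\ra^2/N(\Psi)^2$.

{\rm(c)} If $D_*/C\le D(\mu)\le CD_*$ for all small $\mu$, then
(\ref{eq:main}) holds with a constant depending only on $C$.
\end{lemma}

The lemma adapts the variational principles for nonreversible diffusions
\cite{FP,KLO} and is proved in Appendix~\ref{app:A}. By (\ref{eq:current}),
two trial coordinates with different $c$ carry different mean currents. Their
difference can therefore be used in (b), and one construction gives both
bounds.

\subsection{The case $K\le K_0$}

Take $\Phi=x_1+cv_2/\Omega$ with $c=\Omega^2/(\nu^2+\Omega^2)$. Then
$\cA\Phi=(1-c-c\e h)v_1+c\e w\,\partial_2\psi$. Since
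$\e^2/\nu=K^2\nu/\Omega^2$,
\[
N(\Phi)^2\le C\left[\frac{\nu c^2}{\Omega^2}+\frac{(1-c)^2}{\nu}\right]
=\frac{C\nu}{\nu^2+\Omega^2}.
\]
For the lower bound take $\Psi=v_2$, for which $\overline{\cA\Psi}=0$ and
$N(\Psi)^2\le C(\nu+\Omega^2/\nu)$. As $D_*=(1+K)\nu/(\nu^2+\Omega^2)$,
Lemma~\ref{var} proves the theorem in this case.

\subsection{The case $K>K_0$}

Now $\Omega\ge\alpha K\ge2$ and $\Omega\ge\nu$, and $D_*$ is within a factor 2
of $\e/\Omega$. For $j=0,1$ put $c=1+j\e$ and $\theta=-j-ch$, so that
$1-c(1+\e h)=\e\theta$. Define
\begin{equation}\label{eq:Phi}
y=x+\frac{cJv}{\Omega},\qquad
q=K\left[\psi(y)+\frac{\theta(y)\,w}{\Omega}\right],\qquad
\Phi_j=G(y,q).
\end{equation}
From (\ref{eq:A}) we obtain the exact identities
\begin{align*}
\cA y&=\e\,[\theta(x)v+cwJ\nabla\psi(x)],\\
\cA q&=K\e\,\big[\theta(x)\,v\cdot\nabla\psi(y)-\theta(y)\,v\cdot\nabla\psi(x)
+cw\,\nabla\psi(y)\cdot J\nabla\psi(x)\big]\\
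&\qquad+(K/\Omega)\,w\,\nabla\theta(y)\cdot\cA y .
\end{align*}
The bracket in $\cA q$ vanishes when $y=x$, and $|y-x|\le2|v|/\Omega$.

Let $m=m_1(y)$ if $|v|\le\Omega/2$, and $m=m_{K+|v|}(y)$ otherwise. In both
cases $m$ controls the field on the segment $[x,y]$. Using
$1/\Omega\le K/\Omega=\e/\nu\le1/\alpha$, we find
\begin{align*}
|\cA y|+|\cA q|&\le C\e\,m^2(1+|\bu|)^2,\\
|\nabla_\bu y|+|\nabla_\bu q|&\le C(\e/\nu)\,m\,(1+|\bu|).
\end{align*}
Also $|q-K\psi(y)|\le Cm|w|$ and $K\le\ell^3$, so $K$ times the indicator in
(\ref{eq:Lip}) is at most $Cm^3|w|^3$. Hence
\[
\nu^{1/2}|\nabla_\bu\Phi_j|+\nu^{-1/2}|\cA\Phi_j|
\le C\e\,\nu^{-1/2}(1+|\bu|)^5\,m^6\Lambda(y).
\]
Square this and average over the field at fixed $\bu$, when $y-x$ is not
random. For $|v|\le\Omega/2$ use the first bound in (\ref{eq:key}). For
$|v|>\Omega/2\ge\alpha K/2$ the second bound gives a power of $|\bu|$, whose
Maxwellian integral over this region is at most $C/K$. Therefore
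\begin{equation}\label{eq:energy}
N(\Phi_j)^2\le\frac{C\e^2}{\nu K}=\frac{C\e}{\Omega}.
\end{equation}

The gradient $\nabla_x\Phi_j$ is a constant linear transform of
$\nabla_v\Phi_j$, so it is square integrable. The function $\Phi_j-U(x)$ is
stationary. It is bounded by $\osc_{O_{\ell+|v|}(x)}U$ and is thus square
integrable by Proposition~\ref{key}. Its gradient in $x$ therefore has mean
zero, and $\Phi_j$ is a trial coordinate. Lemma~\ref{var}(a) gives
$\limsup D(\mu)\le C\e/\Omega$.

The difference $\Psi=\Phi_1-\Phi_0$ is stationary and square integrable. By
(\ref{eq:current}), $\overline{\cA\Psi}=0$ and $\la v_2\Psi\ra=\e/\Omega$.
Lemma~\ref{var}(b) and (\ref{eq:energy}) give
\[
\liminf_{\mu\to0}D(\mu)\ge\frac{(\e/\Omega)^2}{C\e/\Omega}=\frac{\e}{C\Omega}.
\]
Part (c) of the lemma completes the proof of Theorem~\ref{main}. \qed

\subsection{The Kadomtsev--Pogutse problem}

Let $b=J\nabla\psi$ and ${\sf c}=\kappa I+bb^T$. The effective conductivity
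$\sigma(\kappa)$ is the infimum of $\la\nabla f\cdot{\sf c}\nabla f\ra$ over
stationary gradients whose mean is a given unit vector.

\begin{corollary}
For all small $\kappa>0$, $\ \sqrt\kappa/C\le\sigma(\kappa)\le C\sqrt\kappa$.
\end{corollary}

\begin{proof}
Take $K=\kappa^{-1/2}$ and $f(x)=G(x,K\psi(x))$, which has mean gradient $e_1$.
By (\ref{eq:Lip}), $\nabla f\cdot{\sf c}\nabla f\le2(\kappa+|b|^2)\Lambda^2$,
and (\ref{eq:key}) gives the upper bound. Next,
$\det{\sf c}=\kappa(\kappa+|b|^2)$. Any competitor $f'$ with mean gradient
$e_2$ therefore satisfies
\[
1=\la\nabla f\cdot J\nabla f'\ra^2
\le\Big\la\frac{\nabla f\cdot{\sf c}\nabla f}{\det{\sf c}}\Big\ra
\la\nabla f'\cdot{\sf c}\nabla f'\ra
\le\frac{C}{\sqrt\kappa}\,\la\nabla f'\cdot{\sf c}\nabla f'\ra .\qedhere
\]
\end{proof}

For the conductivity $\chi_\bot I+\e^2\chi_\|bb^T$ this is the law
$\e\sqrt{\chi_\|\chi_\bot}$ of \cite{KP}.

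\section{Discussion}

In the range of Theorem~\ref{main}, transport has the classical order for
$\e\Omega\lesssim\nu$ and the Bohm order $\e v_{th}^2/\Omega$ for
$\e\Omega\gtrsim\nu$. Thus the Bohm term predicted in \cite{LGNS} is present
in the exact dynamics, with the predicted power of $\e$. The result needs
neither a small perturbation nor $\Omega\gg\nu$. Mirror forces, drifts, finite
Larmor radii and local reversals of $B_z$ are all included.

The proof shows why no percolation exponent enters. Duality fixes the energy
of the harmonic coordinate (\ref{eq:U}), whatever the large-scale shape of the
contours. Only the saddle points could spoil the comparison with the particle
motion. Appendix~\ref{app:C} shows that a band of contours of length $\ell$
and width $\ell/K$ branches a bounded number of times, with high probability,
and that the slowing near saddles averages out along it.

We have not determined the numerical Bohm coefficient or proved that
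$\Gamma(t)/2t$ converges, and our constants are far from optimal. The bounds
are not claimed to be uniform as $\nu\lambda_\bot/(\e v_{th})\to0$. A finite
$\lambda_\|$ destroys the conserved momentum and is not covered.

\appendix

\section{Derivation of the variational inequalities}\label{app:A}

For a fixed field, let $\chi(x,\bu)$ be the expectation of
$\int_0^\infty e^{-\mu t}v_1(t)\,dt$ for a particle started at $(x,\bu)$. It is
stationary, obeys $|\chi|\le C(1+|\bu|)/\mu$, and solves
$(\mu-{\cal L})\chi=v_1$. It is smooth by H\"ormander's theorem. We have
\begin{gather}
D(\mu)=\la\chi v_1\ra=\mu\|\chi\|^2+\nu\|\nabla_\bu\chi\|^2,\label{eq:en}\\
\mu\la\chi\varphi\ra+\nu\la\nabla_\bu\chi\cdot\nabla_\bu\varphi\ra
+\la\chi\,\cA\varphi\ra=\la v_1\varphi\ra\label{eq:weak}
\end{gather}
for every stationary $\varphi$ with weak first derivatives and
$\|\varphi\|+N(\varphi)<\infty$. To obtain these, test the equation with
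$\chi$ or $\varphi$ times $n^{-2}\vartheta(|x|/n)^2\vartheta(|\bu|/n)^2$,
average, and let $n\to\infty$. The magnetic part of $\cA$ annihilates the
cutoff, so the unbounded field produces no error term.

By (\ref{eq:en}) and the Gaussian Poincar\'e inequality in $\bu$,
\begin{equation}\label{eq:P}
|\la\chi f\ra|\le\sqrt{D(\mu)/\nu}\;\|f\|\qquad\text{if }\bar f=0 .
\end{equation}

\emph{Part (b).} Equations (\ref{eq:en})--(\ref{eq:P}) give
$|\la v_1\Psi\ra|\le\sqrt{D(\mu)}\,(\sqrt\mu\,\|\Psi\|+N(\Psi))$. By isotropy
the same holds with $v_2$. Let $\mu\to0$.

\emph{Part (a).} The field $\nabla\bar\Phi-e_1$ is a stationary square
integrable gradient with mean zero. It is therefore the $L^2$ limit of
gradients of stationary square integrable functions $f_n(x)$ \cite{JKO}. Put
$\varphi=f_n+\Phi-\bar\Phi$, which is stationary and square integrable. Then
\[
v_1+\cA\varphi=\cA\Phi+v\cdot(e_1+\nabla f_n-\nabla\bar\Phi).
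\]
By (\ref{eq:current}) this has zero Maxwellian average, and
$\la v_1\varphi\ra=0$. Adding (\ref{eq:weak}) to $D(\mu)=\la\chi v_1\ra$ gives
\[
D(\mu)\le\sqrt{D(\mu)}\left(\sqrt\mu\,\|\varphi\|
+\nu^{1/2}\|\nabla_\bu\Phi\|+\nu^{-1/2}\|v_1+\cA\varphi\|\right).
\]
Let $\mu\to0$ and then $n\to\infty$.

\emph{Part (c).} It\^o's formula gives
$x_1(t)=\chi(0)-\chi(t)+\mu\int_0^t\chi\,ds+M_t$, with
$\la M_t^2\ra=2\nu t\|\nabla_\bu\chi\|^2$. Taking $\mu=1/t$ and using
(\ref{eq:en}), we get $\Gamma(t)\le20\,tD(1/t)$. This is the upper bound.

For large $t$ it follows that $\Gamma(s)\le C_1D_*t$ for all $s\le t$, where
$C_1=20C$. Since $\sqrt\Gamma$ is subadditive,
$\Gamma(s)\le2(s/t)^2\Gamma(t)+2C_1D_*t$ for every $s$. Insert this in
(\ref{eq:Dmu}) with $\mu=1/(nt)$:
\[
D_*/C\le2n\,\Gamma(t)/t+C_1D_*/n .
\]
The choice $n=2CC_1$ gives the lower bound. \qed

\section{Derivation of the gradient estimate}\label{app:B}

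We prove Proposition~\ref{key} from the following lemma, which is proved in
Appendix~\ref{app:C}. Let $\tilde m_\rho$ be defined as $m_\rho$, with
$\tp,\tilde h$ in place of $\psi,h$.

\begin{lemma}\label{band}
Let $\tilde S$ consist of the endpoints of paths from the origin, of length at
most $10\ell$, on which $|\tp-\tp(0)|\le12\ell/K$. There is an absolute
constant $C_0$ such that, with probability $1-O(K^{-49})$,
\begin{equation}\label{eq:band}
\int_{\tilde S}\tilde m_1^{12}\,dx\le C_0\,\ell^2/K .
\end{equation}
\end{lemma}

\subsection{Oscillation of the harmonic coordinate}

We use the classical length--area argument. Let $f$ be locally Lipschitz and
tend to infinity at infinity. If $f\le\rho$ on a connected set $T$ and
$\rho'>\rho$, then
\begin{equation}\label{eq:osc}
(\rho'-\rho)\osc_TU\le\int_{\{f\le\rho'\}}|\nabla U\cdot J\nabla f|\,dx .
\end{equation}
Indeed, almost every value taken by $U$ on $T$ is regular. A level curve with
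a regular value cannot be closed, by the maximum principle. It therefore runs
from $T$ to infinity, and $f$ passes along it from $\rho$ to $\rho'$. The
coarea formula gives (\ref{eq:osc}).

With $f=|x|$ we obtain $(\osc_{O_\rho}U)^2\le C\int_{O_{2\rho}}|\nabla U|^2$.
Since $\la|\nabla U|^2\ra\le K^2$, this proves the last assertion of the
proposition. It also shows that
\begin{equation}\label{eq:crude}
\Lambda(0)^2\le C\int_{O_K}|\nabla U|^2 .
\end{equation}

\subsection{Contribution of rare configurations}

We must exclude that the energy of $U$ concentrates where (\ref{eq:band})
fails. For a random variable $Y\ge0$ write $[Y]=\la Y\int_{O_K}|\nabla U|^2\ra$.
If $Y$ depends only on the white noise in $O_\rho$, with $\rho\ge K$, then
\begin{equation}\label{eq:res}
[Y]\le CK^{18}\rho^2\la Y\ra .
\end{equation}

To prove this, let $U_\mu=x_1+\phi$, where
$\mu\phi-\nabla\cdot a(e_1+\nabla\phi)=0$. For every uniformly elliptic
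coefficient this equation has a unique solution with uniformly bounded local
$H^1$ norms, and $\nabla U_\mu\to\nabla U$ in mean square as $\mu\to0$
\cite{JKO,GO}. As in the sensitivity estimates of \cite{GO}, we change the
coefficient locally. Let $a'=I$ on $O=O_{\rho+R}$ and $a'=a$ elsewhere. The
corresponding $U'_\mu$ is independent of $Y$.

The difference $\varphi=U_\mu-U'_\mu$ is the $H^1(\mathbb R^2)$ solution of
\[
\mu\varphi-\nabla\cdot a\nabla\varphi=\nabla\cdot(a-a')\nabla U'_\mu .
\]
The energy estimate gives
$\|\nabla\varphi\|_{L^2}\le K^4\|\nabla U'_\mu\|_{L^2(O)}$, and the same holds
with $a,a'$ exchanged. So the integrals of $|\nabla U_\mu|^2$ and
$|\nabla U'_\mu|^2$ over $O$ agree within a factor $4K^8$. Pass to $U'_\mu$,
factor the average, and pass back. Fatou's lemma and
$\la|\nabla U|^2\ra\le K^2$ then give (\ref{eq:res}).

Next let $\cD_\rho=\|(\psi-\tp,h-\tilde h)\|_{C^2(O_\rho)}$. Decompose
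$g-g_R=\sum_{i\ge0}(g_{2^{i+1}R}-g_{2^iR})$. The norm of the fields generated
by the $i$th term depends on the noise in $O_{\rho+2^{i+1}R}$. By the Sobolev
inequality on unit squares, its twelfth moment is at most
$C\rho^2\exp(-4^iR^2/C)$. Apply (\ref{eq:res}) to each term and sum by
Minkowski's inequality:
\begin{equation}\label{eq:tail}
[\cD_\rho^{12}]\le C\rho^Ce^{-R^2/C}\qquad(\rho\ge K).
\end{equation}
Now $m_\rho(0)\le\tilde m_\rho(0)+\cD_\rho$ and
$\la\tilde m_\rho^{12}\ra\le C\rho^2$. Hence
(\ref{eq:crude})--(\ref{eq:tail}) prove the second bound in (\ref{eq:key}).

Let $\cG'$ be the event that (\ref{eq:band}) holds and $\tilde m_K(0)\le R$. It
depends on the noise in $O_{2K}$ and has probability $1-O(K^{-49})$. Put
$\cG=\cG'\cap\{\cD_K\le1/K\}$. At the origin,
\[
m_1^{12}\,{\bf1}_{\cG^c}\le C\tilde m_1^{12}\,{\bf1}_{(\cG')^c}
+C(K^2\cD_K)^{12}.
\]
The first term has mean $O(K^{-24})$, by the Cauchy--Schwarz inequality. So
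(\ref{eq:crude})--(\ref{eq:tail}) yield
\begin{equation}\label{eq:bad}
\la m_1^{12}\Lambda^2\,{\bf1}_{\cG^c}\ra\le CK^{-4}.
\end{equation}

\subsection{Contribution of typical configurations}

Along a path in $\Sigma$ of length $10\ell$ from $(0,K\psi(0))$ we have
$|\psi-\psi(0)|\le11\ell/K$. On $\cG$ it follows that
$S_{10\ell}(0)\subset\tilde S$, and so
\begin{equation}\label{eq:vol}
\int_{S_{10\ell}(0)}m_1^{12}\,dx\le C\ell^2/K .
\end{equation}
The function $f=d(0,\cdot)$ is 1-Lipschitz in the metric
$I+K^2\nabla\psi\nabla\psi^T$ of the graph. On $\cG$ we have
$|\beta-K\nabla\psi|\le1$ in $O_K$, so there this metric is at most
$3(I+\beta\beta^T)$. Hence
$\nabla f\cdot a\nabla f\le3\sqrt{1+|\beta|^2}\le CKm_1$.

Put $E=\nabla U\cdot a\nabla U$. Since $\det a=1$, we have
$|\nabla U\cdot J\nabla f|^2\le E\;\nabla f\cdot a\nabla f$. Thus
(\ref{eq:osc}) and (\ref{eq:vol}) give, on $\cG$,
\[
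\Lambda(0)^2\le\ell^{-4}\int_{S_{5\ell}(0)}E\ \int_{S_{5\ell}(0)}CKm_1
\le C\ell^{-2}\int_{S_{5\ell}(0)}E .
\]
Let $\cG_y$ be the event $\cG$ translated to $y$. Stationarity and the
symmetry of $d$ allow us to exchange the two points:
\[
\la m_1^{12}\Lambda^2\,{\bf1}_\cG\ra\le C\ell^{-2}
\Big\la E(0)\int_{S_{5\ell}(0)}m_1(y)^{12}\,{\bf1}_{\cG_y}\,dy\Big\ra .
\]
If $\cG_y$ holds for some $y\in S_{5\ell}(0)$, then
$S_{5\ell}(0)\subset S_{10\ell}(y)$. By (\ref{eq:vol}), the inner integral is
therefore always at most $C\ell^2/K$. Since $\la E\ra=1$, the right side is at
most $C/K$. Together with (\ref{eq:bad}) this proves the proposition. \qed

\section{Area of a thin band of contours}\label{app:C}

We prove Lemma~\ref{band}. Call an event \emph{rare} if its probability is
$O(K^{-50})$. Put
\[
\eta=13\ell/K,\qquad r=K^{-2\delta}=\ell\eta/13,\qquad k=10^6 .
\]
Let $\cH$ be the event that $\|(\tp,\tilde h)\|_{C^k(O_K)}\le R$ and
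$\cD_K\le1/K$. Its complement is rare, by Gaussian tail bounds. All
deterministic statements below are made on $\cH$ and inside $O_{K/2}$.

Fix a level $\tau$ and let $\cB=\{|\tp-\tau|\le\eta\}$. Let $X_s$ consist of
the origin and the points joined to it by a path in $\cB$ of length at most
$s$. On $\cH$ we have $\tilde S\subset X_{10\ell}$ for one of at most $K$
fixed levels $\tau\in(\ell/K)\mathbb Z$. It is thus enough to show, uniformly
in $\tau$, that outside a rare event
\begin{equation}\label{eq:goal}
\int_{X_{10\ell}}\tilde m_1^{12}\,dx\le C\ell\eta .
\end{equation}

We use the reproducing kernel Hilbert space $H$ of $\psi$. For a linear
functional $\xi$ one has $|\xi(f)|\le\|\xi(\psi)\|\,\|f\|_H$. Expanding
$e^{2x\cdot y}$ in the covariance shows that $H$ contains
$P(x-x_0)e^{-|x-x_0|^2}$ for every polynomial $P$. The norm of this function
is bounded in terms of the degree and the coefficients of $P$.

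\subsection{Singular points}

Call $x\in\cB$ \emph{singular} if $|\nabla\tp(x)|^2\le8R\eta$. Tile the plane
by \emph{boxes} of side $R$. If $x$ is singular, the nearest point of the grid
$\sqrt\eta\,\mathbb Z^2$ satisfies
\[
|\psi-\tau|\le CR\eta,\qquad|\nabla\psi|\le CR\sqrt\eta .
\]
This confines $(\psi,\nabla\psi)$ to a set of volume $CR^3\eta^2$. There are
at most $CR^2/\eta$ relevant grid points per box, so
\begin{equation}\label{eq:one}
{\rm Prob}(\text{a given box contains a singular point})\le CR^5\eta .
\end{equation}

Now take $n=110$ points $x_i$ at mutual distances at least $r/2$. Multiply
\[
e^{-|x-x_i|^2}\prod_{j\ne i}\frac{|x-x_j|^2}{|x_i-x_j|^2}
\]
by suitable affine functions. This gives a family dual to the $3n$ functionals
$\psi(x_i),\nabla\psi(x_i)$, with norms in $H$ at most $Cr^{-2n}$. Each
functional therefore has conditional standard deviation at least $r^{2n}/C$
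given the others. Their joint density is at most $Cr^{-6n^2}\le CK$.

So the probability that some box contains 110 singular points at mutual
distances at least $r$, and that $\cH$ holds, is at most
$CK^3(R^5\eta)^{110}=O(K^{-50})$. Outside a rare event,
\begin{equation}\label{eq:discs}
\text{the singular points of each box lie in 110 discs of radius }r .
\end{equation}

\subsection{Covering the band by curves}

On a square $Q$ of side $8r$, the Taylor polynomial $P$ of $\tp$ of degree
$k-1$ satisfies $\|\tp-P\|_{C^1(Q)}\le CRr^{k-1}\le\eta$. On any line $P$ has
at most $k$ monotone pieces. Its variation on the part of the line where
$|P-\tau|\le2\eta$ is thus at most $4k\eta$. Integrating over horizontal and
vertical lines gives
\begin{equation}\label{eq:len}
\int_{Q\cap\cB}|\nabla\tp|\,dx\le Cr\eta .
\end{equation}

\emph{Claim.} Let $s\le10\ell+1$. If the singular points of $X_s$ lie in $n$
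discs of radius $r$, then $X_s$ lies within distance 1 of $C(n+1)$ curves in
$O_{100\ell}$, each of length at most $100\ell$. A single point counts as a
curve.

\emph{Proof.} Discard the discs that miss $X_s$, and add one at the origin.
For each disc, (\ref{eq:len}) and the coarea formula give a regular value
$\tau'\in(\tau-\eta,\tau+\eta)$ whose level set has length at most $Cr$ in the
concentric disc of radius $4r$. At most $C$ arcs of this set join the circles
of radii $3r$ and $4r$. Prolong each of them by length $4s$ in both directions
along its level curve. These curves, together with the centers of the discs,
form our family.

Given $x\in X_s$, consider a path to $x$ after its last visit to the closed
discs of radius $2r$. If nothing remains, $x$ is near a center. Otherwise the
remaining path has no singular point. Move it to the level $\tau'$ of the last
disc visited, using the flow of $\nabla\tp/|\nabla\tp|^2$.

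The flow time is at most $2\eta$, and $|\nabla\tp|^2$ changes at a rate at
most $2R$. It therefore stays above half its initial value, and above
$4R\eta$. Points move by at most $\sqrt\eta<r$, and the vector field has
derivative at most $1/(4\eta)$ along the flow. Including the variation of the
flow time, lengths grow by a factor at most $e^{1/2}+\sqrt2<4$. The new path
starts in the disc of radius $3r$. It either stays in the disc of radius $4r$
or lies on one of the prolonged arcs. \qed

\subsection{Number of branchings}

We reveal the field as the band grows. For integer $s\ge0$, let $Z_s$ be the
set of boxes within distance 2 of $X_s$. The set $Z_0$ is deterministic, and
$\tp$ on the boxes of $Z_s$ determines $Z_{s+1}$.

The boxes can be grouped into a periodic tiling by $3\times3$ blocks in nine
ways. Fix one. The white noise in a block determines $\tp$ on its central box,
and any box is determined by at most four blocks. Reveal, one at a time, the
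blocks needed for $Z_0$, then those needed for $Z_1$, and so on. If the process
stops, continue with arbitrary new blocks. Each block is selected using only
earlier ones, so the revealed noises are independent and identically
distributed.

By (\ref{eq:one}), the probability that at least $n$ of the first $4\ell R$
blocks have a singular point in their central box is at most
$(C\ell R^6\eta)^n\le K^{-\delta n}$. For $n=50/\delta$ this event is rare.
Each box of $Z_s$ is central in a revealed block of one of the nine tilings.
Hence, outside a rare event, $|Z_s|\le\ell R$ implies that at most
$450/\delta$ boxes of $Z_s$ contain singular points.

In that case (\ref{eq:discs}) and the Claim cover $X_s$ by the neighborhoods
of $C$ curves. It follows that $|Z_{s+1}|\le C\ell\le\ell R$ for large $K$.
Induction on $s$ now shows that, outside a rare event,
\begin{equation}\label{eq:curves}
X_{10\ell}\text{ lies within distance 1 of $C$ curves as in the Claim.}
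\end{equation}

\subsection{Area in unit squares}

For the unit squares $Q_z$, $z\in\mathbb Z^2$, put
\begin{gather*}
V_z=\frac1\eta\int_{Q_z\cap\cB}\tilde m_1^{12}\,dx,\qquad
W_z=\frac1\eta\,\big|\{x\in Q_z:|\psi-\tau|\le2\eta\}\big|,\\
M_z=\big(2+\|(\psi,h)\|_{C^2(3Q_z)}\big)^{12}.
\end{gather*}
Then $V_z\le W_zM_z$. By (\ref{eq:len}), the nonsingular part of $Q_z\cap\cB$
has area at most $C\sqrt\eta/r$. By (\ref{eq:discs}), the singular part has
area at most $Cr^2$. Hence
\begin{equation}\label{eq:max}
V_z\le CR^{12}r^2/\eta\le\ell .
\end{equation}
We show that there is an integer $L\ge3$ such that, for any distinct
$z_1,\dots,z_n$ congruent modulo $L$,
\begin{equation}\label{eq:prod}
\Big\la\prod_iM_{z_i}^{15}\Big\ra\le C^n,\qquad
\Big\la\prod_iW_{z_i}^{3}\Big\ra\le C^n .
\end{equation}

The sum $Y=\sum_i\|(\psi,h)\|^2_{H^4(3Q_{z_i})}$ is a Gaussian quadratic form
with trace at most $Cn$. Its eigenvalues are bounded, because the squares do
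not overlap and the spectral density decays faster than any power. So
$\la e^{Y/C}\ra\le C^n$, and the Sobolev inequality gives the first bound.

For the second bound take three points in each square. Kergin interpolation
\cite{Kergin} assigns to $f\in C^2(Q_z)$ a quadratic polynomial that agrees
with $f$ at these points. Its coefficients, centered at $z$, are at most
$C\|f\|_{C^2(Q_z)}$, uniformly in the points. (For this device in moment
estimates of Gaussian fields, see \cite{GS}.) Apply it to $fe^{|x-z|^2}$. Any
combination $\xi$ of the three point values then satisfies
$|\xi(f)|\le C\|\xi(\psi)\|\,\|f\|_{C^2(Q_z)}$. Using this in both variables of
the covariance, we get for two squares
\[
|\la\xi(\psi)\,\xi'(\psi)\ra|\le Ce^{-|z-z'|}\,\|\xi(\psi)\|\,\|\xi'(\psi)\| .
\]
For large $L$, the covariance matrix of the $3n$ values is therefore at least
half its block diagonal part. Their joint density is at most
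$C^n\prod_i\Delta_i^{-1}$, where $\Delta_i^2$ is the covariance determinant of
the $i$th triple.

For a triple $x_0,\ x_0+y,\ x_0+y'$ and any $f_1,f_2,f_3$ of bounded norm in
$H$, the determinant of their values is at most $C\Delta$ in modulus. Use the
polynomials $(1,x_1,x_2)$, and then $(1,\zeta,\zeta^2)$ with $\zeta=x_1+ix_2$,
centered at $x_0$ and multiplied by the Gaussian. The geometric mean of the
two resulting bounds is
\[
\Delta^{-1}\le C\,|y\cdot Jy'|^{-1/2}\,\big(|y|\,|y'|\,|y-y'|\big)^{-1/2}.
\]
The two factors are locally in $L^{5/3}(\mathbb R^4)$ and
$L^{5/2}(\mathbb R^4)$, so their product is locally integrable. Each value of
$\psi$ is confined to an interval of length $4\eta$. Integrating over the
$3n$ points proves (\ref{eq:prod}).

\subsection{Summation along a curve}

The curves in (\ref{eq:curves}) depend on the field, so we bound all curves at
once, as in the theory of greedy lattice animals \cite{CGGK}. At most $C\ell$
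unit squares lie within distance 1 of a curve as in the Claim. Any $n$ of
them, ordered along the curve, satisfy $\sum_i|z_i-z_{i-1}|_1\le C\ell$ with
$z_0=0$. The number of such sequences is at most
$4^n\binom{C\ell+2n}{2n}\le(C'\ell/n)^{2n}$.

If $V_z>T$, then $W_z>T^{5/6}$ or $M_z>T^{1/6}$. Fix one of these two
conditions and a class modulo $L$. By (\ref{eq:prod}), the probability that
some curve has $n$ nearby squares of this class satisfying the condition is at
most
\[
\big(C_2\,\ell^2n^{-2}T^{-5/2}\big)^n .
\]
For $T=1,2,4,\ldots\le\ell$ choose
$n_T=\lceil\sqrt{2C_2}\,\ell\,T^{-9/8}\rceil+1000$. The bound becomes
$(T^{-1/4}/2)^{n_T}$. For $T\le\sqrt\ell$ it decays faster than any power of
$K$. For $T>\sqrt\ell$ it is at most $\ell^{-125}$. The union of all these
events is therefore rare.

Outside this union, at most $2L^2n_T$ squares near any curve have $V_z>T$.
Using (\ref{eq:max}), we obtain for every curve
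\[
\sum_{z\text{ near the curve}}V_z\le C\ell+4L^2\sum_TT\,n_T\le C\ell .
\]
Together with (\ref{eq:curves}) this gives (\ref{eq:goal}) and proves
Lemma~\ref{band}. \qed

\end{document}
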